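\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathbf i}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\DD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\mo}{mo}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title[Sobolev regularity for Maxwell's equations]{Necessary and sufficient conditions for the Sobolev regularity of time harmonic Maxwell's equations with bounded measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

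\begin{abstract}
We study the time harmonic Maxwell's equations with bounded measurable anisotropic complex coefficients in a Lipschitz domain. For every $p\ge2$, we prove that the electric field is in $W^{1,p}$ for all data if and only if the $\eps$-harmonic functions satisfy a second order Caccioppoli inequality in $L^p$. The data are taken in $L^p$ if $p>3$, and in the Lorentz space $L^{p,1}$ otherwise. The same holds for the magnetic field and in bi-anisotropic media. In $C^{1,1}$ domains we also find the optimal condition on the distribution function of $\nabla\eps$ for $H^1$ regularity with $L^2$ data. It is weaker than $\eps\in W^{1,3}$ and admits coefficients outside VMO.
\end{abstract}
\maketitle

\section{Introduction}

Consider a bounded connected open set $\Omega\subset\R^3$ with Lipschitz boundary and outer normal $\nu$. A measurable matrix $A\colon\Omega\to\C^{3\times3}$ is called \emph{elliptic} if, for some $\Lambda>0$,
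\begin{equation}\label{ell}
\Re(\bar z\cdot Az)\ge\Lambda|z|^2\quad(z\in\C^3),\qquad |A|\le\Lambda^{-1}\qquad\text{a.e. in }\Omega .
\end{equation}
The permittivity $\eps$ and the permeability $\mu$ are arbitrary elliptic matrices. Given $\omega\in\C\setminus\{0\}$ and $J_e,J_m\in L^2(\Omega;\C^3)$, we ask when the weak solutions $E,H\in H(\curl,\Omega)$ of
\begin{equation}\label{max}
\left\{\begin{array}{ll}
\curl H=\ii\omega\eps E+J_e&\text{in }\Omega,\\
\curl E=-\ii\omega\mu H+J_m&\text{in }\Omega,\\
E\times\nu=0&\text{on }\partial\Omega
\end{array}\right.
\end{equation}
belong to $W^{1,p}(\Omega)$. Other boundary data are discussed in Remark~\ref{rem:G}.

For regular coefficients, $H^1$ regularity goes back to Leis \cite{Le} and Weber \cite{We}. Alberti and Capdeboscq \cite{AC} proved, in $C^{1,1}$ domains, that $E\in H^1$ if $\eps\in W^{1,3+\delta}$, and that $E,H\in W^{1,\min(p,3+\delta)}$ for $L^p$ data if $\mu\in W^{1,3+\delta}$ as well. They left open which conditions are necessary, and what happens below VMO. The hypothesis for $H^1$ regularity was later lowered to $W^{1,3}$ \cite{AC2,FP}, as in Miranda's theorem for scalar equations \cite{Mi}. Filonov and Prokhorov \cite{FP} cover convex domains and real coefficients, and observe that it suffices for $|\nabla\eps|^2$ to be form bounded by $-\Delta$ with relative bound zero. All these conditions force $\eps\in\mathrm{VMO}$. On the other hand, Meyers' example \cite{Me} shows that $\nabla\eps\in L^{3,\infty}$ is not enough; see \cite{Pe}. Related estimates are in \cite{TX}, and the H\"older theory under minimal assumptions is due to Alberti \cite{Al}.

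We give a criterion that applies to every elliptic coefficient. Functions on $\Omega$, and their derivatives taken in $\Omega$, are extended by zero. For a ball or cube $K$ we write
\[
\av u_{t,K}=\Bigl(\frac1{|K|}\int_K|u|^t\Bigr)^{1/t},\qquad \av u_K=\av u_{1,K},\qquad u_K=\frac1{|K|}\int_Ku .
\]
Let $O\subset\R^3$ be open. A function $h\in H^1(\Omega\cap O)$ is \emph{$A$-harmonic in $O$} if $\dv(A\nabla h)=0$ in $\Omega\cap O$ and, in the weak sense on $\partial\Omega\cap O$, either $h=0$ (type $D$) or $A\nabla h\cdot\nu=0$ (type $N$). We say that $A$ satisfies $(D_p)$, respectively $(N_p)$, if there are $C,r_0>0$ such that
\begin{equation}\label{cond}
\av{\nabla^2h}_{p,B}\le Cr^{-1}\av{\nabla h}_{2,2B}
\end{equation}
for every ball $B$ of radius $r\le r_0$ centred in $\overline\Omega$ and every $h$ which is $A$-harmonic in $2B$ of type $D$, respectively $N$. Finally, put
\[
\LL^p=L^{p,1}(\Omega)\ \text{ if }p\le3,\qquad\LL^p=L^p(\Omega)\ \text{ if }p>3 .
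\]

We begin with the electric field.

\begin{thm}\label{thm:E}
Let $2\le p<\infty$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\eps$ satisfies $(D_p)$.
\item[(ii)] $E\in W^{1,p}(\Omega)$ for every weak solution of \eqref{max} with $H,J_m,\dv J_e\in\LL^p$.
\end{enumerate}
In this case
\[
\|E\|_{W^{1,p}}\le C\bigl(\|E\|_{L^2}+\|(H,J_m,\dv J_e)\|_{\LL^p}\bigr).
\]
When $p=2$, the assumption on $H$ follows from that on $J_m$. If $\eps$ satisfies $(D_q)$ for some $q>p$, then (ii) and the estimate hold with $L^p$ in place of $\LL^p$.
\end{thm}

The statement for the magnetic field is parallel.

\begin{thm}\label{thm:H}
Let $2\le p<\infty$. Then $\mu$ satisfies $(N_p)$ if and only if $H\in W^{1,p}(\Omega)$ for every weak solution of \eqref{max} with $E,J_e,\dv J_m\in\LL^p$ and $J_m\cdot\nu=0$ on $\partial\Omega$. In this case
\[
\|H\|_{W^{1,p}}\le C\bigl(\|H\|_{L^2}+\|(E,J_e,\dv J_m)\|_{\LL^p}\bigr).
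\]
When $p=2$, the assumption on $E$ follows from that on $J_e$. If $\mu$ satisfies $(N_q)$ for some $q>p$, then $\LL^p$ may be replaced by $L^p$.
\end{thm}

If both conditions hold, only the sources need to be regular.

\begin{thm}\label{thm:EH}
Let $2\le p<\infty$, and suppose that $\eps$ satisfies $(D_p)$ and $\mu$ satisfies $(N_p)$. If $J_e,J_m,\dv J_e,\dv J_m\in\LL^p$ and $J_m\cdot\nu=0$, then every weak solution of \eqref{max} satisfies
\[
\|(E,H)\|_{W^{1,p}}\le C\bigl(\|(E,H)\|_{L^2}+\|(J_e,J_m,\dv J_e,\dv J_m)\|_{\LL^p}\bigr).
\]
If $(D_q)$ and $(N_q)$ hold for some $q>p$, then $\LL^p$ may be replaced by $L^p$.
\end{thm}

Let $p_*$ be the supremum of the $q$ for which $(D_q)$ holds. By Theorem~\ref{thm:E}, regularity with $L^p$ data holds for $2\le p<p_*$ and fails for $p>p_*$. At $p=p_*>3$ it is equivalent to $(D_p)$. We do not characterize regularity with $L^p$ data in the one remaining case, $p=p_*\le3$. There $(D_p)$ alone cannot decide: Remark~\ref{rem:end} shows that $L^{2,1}$ cannot be replaced by $L^2$ in Theorem~\ref{thm:E}.

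For coefficients with a gradient of critical size the criterion becomes explicit, and this last case is settled as well. Let $\alpha(A)$ be the supremum of the $\alpha\le1$ for which
\[
\av{\nabla h}_{2,B(x,\rho)}\le C_\alpha(\rho/r)^{\alpha-1}\av{\nabla h}_{2,B(x,r)}
\]
for all $x\in\overline\Omega$, all small $\rho<r$, and all $A$-harmonic $h$ in $B(x,r)$. We use type $D$ for $\eps$ and type $N$ for $\mu$. When positive, $\alpha(A)$ is the uniform H\"older exponent of these functions. Let $\mo(x,r)$ be the mean oscillation of $\eps$ on $\Omega\cap B(x,r)$.

\begin{thm}\label{thm:crit}
Let $\partial\Omega$ be of class $C^{1,1}$ and $2\le p<3$.
\begin{enumerate}
\item[(a)] Suppose that $\av{\nabla\eps}_{s,B(x,r)}\le C/r$ for all $x$ and $r$, where $p<s\le3$. If $\alpha(\eps)>2-s/p$, then $\eps$ satisfies $(D_q)$ for some $q>p$.
\item[(b)] Suppose that $\nabla\eps\in L^{3,\infty}(\Omega)$. Then statement (ii) of Theorem~\ref{thm:E} holds with $L^p$ data if and only if $\alpha(\eps)>2-3/p$.
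\item[(c)] One has $\alpha(\eps)>1/2$ if $\eps$ is Hermitian with eigenvalues in $[m,\Theta m]$ for some $m>0$ and $\Theta<2$. One has $\alpha(\eps)=1$ if $\eps\in\mathrm{VMO}$ or, more generally, if
\begin{equation}\label{avmo}
\lim_{N\to\infty}\ \limsup_{j\to\infty}\ \sup_{x\in\overline\Omega}\ \frac1N\sum_{k=j}^{j+N-1}\mo(x,2^{-k})=0 .
\end{equation}
\end{enumerate}
The same statements hold for $\mu$, $(N_q)$ and Theorem~\ref{thm:H}.
\end{thm}

No smallness of $\nabla\eps$ is required. In particular, when $\nabla\eps\in L^{3,\infty}$, $H^1$ regularity is equivalent to $\alpha(\eps)>1/2$. This leads to the optimal replacement for $W^{1,3+\delta}$ among conditions on the decreasing rearrangement $|\nabla\eps|^*$.

\begin{thm}\label{thm:opt}
Let $\partial\Omega$ be of class $C^{1,1}$, let $\Gamma\colon(0,\infty)\to[0,\infty)$ be nonincreasing, and put $\gamma_k=2^{-k}\Gamma(8^{-k})$. The following are equivalent.
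\begin{enumerate}
\item[(i)] $\displaystyle\lim_{N\to\infty}\ \sup_{j\ge0}\ \frac1N\sum_{k=j}^{j+N-1}\gamma_k=0$.
\item[(ii)] For every elliptic $\eps\in W^{1,1}(\Omega)$ with $|\nabla\eps|^*\le C\Gamma$ for some $C$, every weak solution of \eqref{max} with $\dv J_e\in L^2$ has $E\in H^1(\Omega)$.
\end{enumerate}
Under (i), such coefficients satisfy $(D_q)$ and $(N_q)$ for all $q<3$.
\end{thm}

The class $W^{1,3}$ corresponds to $\sum\gamma_k^3<\infty$. Condition (i) does not even require $\gamma_k\to0$. For instance, it covers $\eps=(1+\sum_k\psi(2^{k^2}x))I$, where $\psi\ge0$ is any nonzero smooth function supported in $\{1/2<|x|<1\}$. If $0\in\Omega$, this coefficient is not in VMO.

Theorem~\ref{thm:E} is a second order analogue of Shen's characterization of $W^{1,p}$ estimates by reverse H\"older inequalities \cite{Sh}, which builds on Caffarelli and Peral \cite{CP}. Their method starts from an estimate already known in $L^2$. Here the $H^1$ estimate is itself the question, and there is nothing to start from. Instead we use that the averages of a bounded function are almost constant across most scales. On those scales a mollification of the field almost solves a system with constant coefficients. The pieces are organized by a corona decomposition in the sense of David and Semmes \cite{DS}, and summed as in Lerner's sparse domination \cite{Ler}.

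Section~\ref{sec:main} contains the proofs of Theorems~\ref{thm:E}, \ref{thm:H} and~\ref{thm:EH}. Section~\ref{sec:bi} extends the criterion to bi-anisotropic media, up to the boundary. Theorems~\ref{thm:crit} and~\ref{thm:opt} are proved in Section~\ref{sec:holder}.

\section{$W^{1,p}$ regularity for $E$ and $H$}\label{sec:main}

Both fields solve a system of the form
\begin{equation}\label{dc}
\curl U=g,\qquad\dv(AU)=f\qquad\text{in }\Omega,
\end{equation}
with $A$ elliptic, $U\in L^2$ and $F:=|f|+|g|\in L^{6/5}$. The boundary condition is $U\times\nu=0$ (type $D$) or $AU\cdot\nu=0$ (type $N$). It means that the first, respectively the second, equation holds in $\R^3$ after extension by zero. We fix the type and write $(C_p)$ for $(D_p)$ or $(N_p)$ accordingly. A \emph{harmonic field} is the gradient of an $A$-harmonic function of this type. The symbol $\MM$ denotes the Hardy--Littlewood maximal operator. Constants in $\lesssim$ do not depend on the solutions, balls or cubes involved.

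\begin{prop}\label{prop:nec}
Let $2\le p<\infty$. If every solution of \eqref{dc} with $F\in L^{p,1}$ belongs to $W^{1,p}(\Omega)$, then $(C_p)$ holds.
\end{prop}

\begin{prop}\label{prop:suf}
Let $2\le p<\infty$ and assume $(C_p)$. Then every solution of \eqref{dc} satisfies
\[
\|U\|_{W^{1,p}}\lesssim\|U\|_{L^2}+\|F\|_{\LL^p},\qquad
\|U\|_{W^{1,t}}\lesssim\|U\|_{L^2}+\|F\|_{L^t}\quad(2\le t<p).
\]
\end{prop}

We first deduce the theorems from these two propositions.

\begin{proof}[Proof of Theorems~\ref{thm:E}, \ref{thm:H} and~\ref{thm:EH}]
The field $E$ solves \eqref{dc} of type $D$ with $A=\eps$, $g=J_m-\ii\omega\mu H$ and $f=-(\ii\omega)^{-1}\dv J_e$. If $J_m\cdot\nu=0$, then $H$ solves \eqref{dc} of type $N$ with $A=\mu$, $g=J_e+\ii\omega\eps E$ and $f=(\ii\omega)^{-1}\dv J_m$. So Proposition~\ref{prop:suf} gives sufficiency and the estimates.

Conversely, a solution $U$ of type $D$ with $A=\eps$ yields the solution $(E,H)=(U,0)$ of \eqref{max} with $J_e=-\ii\omega\eps U$ and $J_m=g$. A solution of type $N$ with $A=\mu$ yields $(E,H)=(0,U)$ with $J_e=g$ and $J_m=\ii\omega\mu U$. So Proposition~\ref{prop:nec} gives necessity.

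Now let $J_m\in L^{2,1}$. By the regular decomposition \cite{BS,CM}, $H=T+\nabla k$ with $T\in H^1\subset L^6$ and $k\in H^1$. Then $k$ solves the conormal problem
\[
\dv(\mu\nabla k)=\dv\Phi,\qquad\Phi=(\ii\omega)^{-1}J_m-\mu T\in L^{2,1}.
\]
By Meyers' theorem the map $\Phi\mapsto\nabla k$ is bounded on $L^t$ for $t$ near $2$. By interpolation it is bounded on $L^{2,1}$, so $H\in L^{2,1}$. In the same way, with $k\in H^1_0$, the assumption $J_e\in L^{2,1}$ gives $E\in L^{2,1}$. This completes Theorems~\ref{thm:E} and~\ref{thm:H}, and proves Theorem~\ref{thm:EH} for $p=2$.

For $p>2$, the first two theorems with exponent $2$ give $E,H\in H^1\subset L^6$. If $p\ge6$, another application with exponent $4$ gives $E,H\in L^\infty$. In either case $E,H\in\LL^p$, and we may apply them with exponent $p$.
\end{proof}

We shall use three standard facts. First, \eqref{dc} keeps its form under a bi-Lipschitz flattening of the boundary, with $U$ and $g$ transformed as differential forms. In a half ball, put $J=\operatorname{diag}(1,1,-1)$ and extend by
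\begin{equation}\label{refl}
A(Jx)=JA(x)J,\qquad U(Jx)=\mp JU(x),
\end{equation}
with the upper sign for type $D$. This gives a solution in the whole ball, with $F$ even. Harmonic functions of type $D$ and $N$ correspond to odd and even ones.

Second, Meyers' reverse H\"older inequality \cite{Me,GM} consequently holds up to the boundary. There is $t>2$ such that $\av V_{t,K}\lesssim\av V_{\lambda K}$ for every small ball or cube $K$, every fixed $\lambda>1$ and every harmonic field $V$ in $\lambda K$. If $K$ has size $r$, then $(C_p)$, Poincar\'e's inequality and a covering argument give
\begin{equation}\label{harm}
r\av{\nabla V}_{p,K}+\av V_{p,K}\lesssim\av V_{\lambda K},\qquad\text{and}\qquad\sup_{\Omega\cap K}|V|\lesssim\av V_{\lambda K}\ \text{ if }p>3 .
\end{equation}

Third, for nonnegative numbers $x_i$,
\begin{equation}\label{tail}
\sum_{l\ge i}x_l\le Cx_i\ \text{ for all }i\ge0\quad\Longrightarrow\quad x_i\le C(1-1/C)^ix_0 .
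\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:nec}]
By the closed graph theorem,
\begin{equation}\label{cg}
\|U\|_{W^{1,p}}\lesssim\|U\|_{L^2}+\|F\|_{L^{p,1}}.
\end{equation}
Let $B$ have radius $r$ and put $B'=\frac32B$. Suppose first that $V$ is a harmonic field in $B'$ which belongs to $W^{1,p}(\Omega\cap B')$. Choose $t<3$ with $t\le p<p_2:=3t/(3-t)$, and fix $p_1\in(p,p_2)$. Take an integer $N$ so large that $1/p_1\ge(1-1/N)/p_2+1/(2N)$.

Let $\chi\in C_c^\infty(B')$ equal $1$ on $B$, with $0\le\chi\le1$ and $|\nabla\chi|\lesssim1/r$. Then $U=\chi^NV$ solves \eqref{dc} with $F\lesssim r^{-1}|U|^{1-1/N}|V|^{1/N}$. Put $X=\av U_{p_2,B'}<\infty$ and $Y=\av V_{2,B'}$. The Sobolev and H\"older inequalities and \eqref{cg} give
\[
X\lesssim r^{1-3/p}\|U\|_{W^{1,p}}\lesssim Y+r\av F_{p_1,B'}\lesssim Y+X^{1-1/N}Y^{1/N}.
\]
Hence $X\lesssim Y$, and so $r\av{\nabla V}_{p,B}\lesssim Y$.

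Now let $h$ be any $A$-harmonic function in $2B$, and let $\chi\in C_c^\infty(2B)$ equal $1$ near $\overline{B'}$. Then $\chi\nabla h=\nabla(\chi h)+T$ with $T=-h\nabla\chi$, and this field solves \eqref{dc} with $f=A\nabla h\cdot\nabla\chi$. Approximate $T$ and $f$ in $L^2$ by $T_j,f_j\in C_c^\infty(\Omega\setminus\overline{B'})$, with $\int f_j=0$ for type $N$. The Lax--Milgram lemma provides $u_j$, in $H^1_0$ or $H^1$ according to the type, such that $\nabla u_j+T_j$ solves \eqref{dc} with the bounded data $\curl T_j$ and $f_j$. Moreover $\nabla u_j\to\nabla(\chi h)$ in $L^2$. By hypothesis $\nabla u_j\in W^{1,p}(\Omega)$, and $u_j$ is $A$-harmonic in $B'$. Applying the first part to $\nabla u_j$ and letting $j\to\infty$ gives \eqref{cond}.
\end{proof}

For the rest of this section we assume $(C_p)$ and fix a solution $U$ of \eqref{dc}. Let $\DD$ be the family of dyadic cubes which meet $\Omega$ and have side $\ell(Q)\le\ell_0$, where $\ell_0$ is a small power of $2$. Write $\hat Q$ for the parent of $Q$, and put $Q^*=101Q$ and $Q^{**}=303Q$.

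\begin{lem}\label{lem:app}
There is $\kappa$, depending only on $\Omega$, such that for each $Q\in\DD$ some harmonic field $V_Q$ in $Q^{**}$ satisfies
\[
\av{U-V_Q}_{2,Q^{**}}\lesssim\ell(Q)F_Q,\qquad\text{where }F_Q:=\av F_{6/5,\kappa Q}.
\]
\end{lem}

\begin{proof}
In a ball $B\subset\Omega$, the Sobolev--Poincar\'e inequality for forms \cite[Corollary~4.2]{IL} gives $U=\nabla u+T$ with $\|T\|_{L^2(B)}\lesssim\|g\|_{L^{6/5}(B)}$. Let $w\in H^1_0(B)$ solve $\dv(A\nabla w)=f-\dv(AT)$. Then $h=u-w$ is $A$-harmonic and $\|U-\nabla h\|_{L^2(B)}\lesssim\|F\|_{L^{6/5}(B)}$. Near the boundary, apply this to the reflection \eqref{refl} and replace $h$ by its odd or even part.
\end{proof}

Note that $F_Q\lesssim F_{\hat Q}$, and that $F_Q\lesssim\inf_QF^\sharp$, where $F^\sharp=(\MM F^{6/5})^{5/6}$. The map $F\mapsto F^\sharp$ is bounded on $L^t$ and on $L^{t,1}$ for $t>6/5$. If $Q'$ is the parent of $Q$, or a neighbour of the same size, then \eqref{harm} gives
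\begin{equation}\label{step}
\begin{aligned}
\av{\nabla(V_Q-V_{Q'})}_{p,Q^*}&\lesssim F_Q+F_{Q'},\\
\sup_{\Omega\cap Q^*}|V_Q-V_{Q'}|&\lesssim\ell(Q)(F_Q+F_{Q'})\qquad\text{if }p>3 .
\end{aligned}
\end{equation}

Summing \eqref{step} over all scales would diverge, so we group the scales. Let $\delta=2^{-m}$ be small. Call $Q\in\DD$ \emph{flat} if $Q^{**}\subset\Omega$ and $|A_R-A_Q|\le\delta$ for all dyadic $R\subset Q^{**}$ with $\ell(R)=\delta\ell(Q)$. If $Q$ is flat and $A_0$ is a constant matrix with $|A_Q-A_0|\le2\delta$, then Poincar\'e's inequality on each $R$ gives
\begin{equation}\label{weak}
\Bigl|\int_{Q^{**}}(A-A_0)\phi\Bigr|\lesssim\delta\int_{Q^{**}}\bigl(|\phi|+\ell(Q)|\nabla\phi|\bigr),\qquad\phi\in W^{1,1}(Q^{**}).
\end{equation}

A family $\cS$ of dyadic cubes is \emph{Carleson} if $\sum_{S\in\cS,\,S\subset R}|S|\lesssim|R|$ for every dyadic $R$. Integrating over the level sets of a function $w\ge0$, we then have
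\begin{equation}\label{carl}
\sum_{S\in\cS,\ S\subset R}|S|\inf_Sw\lesssim\int_Rw .
\end{equation}

\begin{lem}\label{lem:cor}
For each $\delta$ there is a Carleson family $\cS_0\subset\DD$ with the following properties. It contains the cubes of side $\ell_0$, the non-flat cubes and their children. If $Q\subset S$ belong to $\DD$ and no $Q'\in\cS_0$ satisfies $Q\subset Q'\subsetneq S$, then $|A_Q-A_S|\le2\delta$.
\end{lem}

\begin{proof}
The cubes with $Q^{**}\not\subset\Omega$ form a Carleson family, because $\partial\Omega$ is Lipschitz. Next, fix a dyadic $R_0$. Let $\Delta_i$ be the difference between the dyadic averages of $A1_{R_0^{**}}$ at sides $2^{-i-1}$ and $2^{-i}$. For $Q\subset R_0$ of side $2^{-k}$ and $R$ as in the definition of flatness,
\[
A_R-A_Q=\sum_{i<k+m}\bigl((\Delta_i)_R-(\Delta_i)_Q\bigr).
\]
The $i$-th term vanishes unless $Q^{**}$ meets the boundary of a dyadic cube of side $2^{-i-1}$. Each such boundary is met for at most $C_m4^{k-i}$ cubes $Q$. So $o_Q=\max_R|A_R-A_Q|$ satisfies
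\[
\Bigl(\sum_{Q\subset R_0,\ \ell(Q)=2^{-k}}|Q|o_Q^2\Bigr)^{1/2}\le C_m\sum_{i<k+m}2^{-(k-i)/2}\|\Delta_i\|_{L^2}.
\]
Young's inequality and orthogonality give $\sum_{Q\subset R_0}|Q|o_Q^2\le C_m|R_0|$. Hence the non-flat cubes and their children form a Carleson family.

Now select the cubes of side $\ell_0$ and, recursively, inside each selected $S$, the maximal cubes $Q$ with $|A_Q-A_S|>\delta$. The sum of $|Q||A_Q-A_S|^2$ over these $Q$ is at most the sum of the squared Haar coefficients of $A$ on the cubes whose smallest selected ancestor is $S$. These sets of cubes are disjoint for different $S$, so the selected cubes also form a Carleson family. Let $\cS_0$ be the union of the two families.
\end{proof}

On a flat cube there are harmonic fields close to any given constant.

\begin{lem}\label{lem:P}
Let $\eta>0$. If $\delta$ is small enough, then for every flat $S$ there is a $3\times3$ matrix $P$ whose columns are harmonic fields in $S^{**}$ and which satisfies
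\[
\av{P-I}_{S^*}\le\eta,\qquad\av{\nabla P}_{p,S^*}\le C/\ell(S),
\]
with $C$ independent of $\eta$ and $\delta$.
\end{lem}

\begin{proof}
Rescale to $\ell(S)=1$. Let $w\in H^1_0(S^{**})$ be such that $x_i+w$ is $A$-harmonic, and let $\nabla(x_i+w)$ be the $i$-th column of $P$. Then $\|\nabla w\|_{L^2}\lesssim1$, so the bound on $\nabla P$ follows from \eqref{harm}. Moreover
\[
\Lambda\|\nabla w\|_{L^2}^2\le\Bigl|\int(A-A_S)\nabla x_i\cdot\nabla\bar w\Bigr|\le C\tau^{1/2}+C_\tau\delta .
\]
For the last inequality, split the integral with a cut-off function. The layer of width $\tau$ at $\partial S^{**}$ is estimated by the Cauchy--Schwarz inequality, and the rest by \eqref{weak} and \eqref{harm}. Choose $\tau$ first and then $\delta$.
\end{proof}

Given a flat $S$, its matrix $P$ and a constant $M$, consider the following conditions on a dyadic cube $Q\subset S$:
\begin{equation}\label{good}
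\begin{gathered}
F_Q\le MF_S,\qquad\av{U-V_S}_{Q^*}\le M\ell(S)F_S,\\
\av{\nabla P}_{p,Q^*}\le M/\ell(S),\qquad\av{P-I}_{Q^*}\le1/2 .
\end{gathered}
\end{equation}
By the weak type bound for $\MM$, the cubes violating \eqref{good} cover a set of measure at most $C(M^{-1}+\eta)|S|$, with $C$ independent of $\delta$. We fix $M$ and $\eta$ so that this is at most $|S|/2$. In particular $S$ satisfies \eqref{good}.

The next lemma is the main step. It bounds the sum of arbitrarily many increments \eqref{step} by a single one.

\begin{lem}\label{lem:key}
The following holds if $\delta$ is small enough. Let $S$ be flat. Let $\cT$ be a finite family of dyadic subcubes of $S$ which contains $S$ and the parent of each of its other members. Suppose that every $Q\in\cT$ is flat and satisfies \eqref{good} and $|A_Q-A_S|\le2\delta$. Then
\[
\sum_{Q\notin\cT,\ \hat Q\in\cT}|Q|\,\av{\nabla(V_Q-V_S)}_{p,3\hat Q}^p\lesssim|S|F_S^p .
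\]
\end{lem}

\begin{proof}
If $F_S=0$, all these fields coincide with $U$. Otherwise normalize so that $S$ is centred at $0$, $\ell(S)=1$ and $F_S=1$. In this proof distances are taken in the maximum norm, and $K(x,r)$ is the cube of centre $x$ and half side $r$. Put $v=(U-V_S)1_{S^*}$, so that $\|v\|_{L^1}\lesssim1$, and define
\[
d(x)=\min_{Q\in\cT}\bigl(\ell(Q)+\dist(x,Q)\bigr),\qquad e(x,r)=r^{-1}\min_{c\in\C^3}\av{v-c}_{K(x,r)},
\]
\[
e_*(x)=\sup_{r\ge d(x)}e(x,r).
\]
The function $d$ is $1$-Lipschitz and bounded away from zero. It is at most $3/2$ on $2S$, and comparable to $1+|x|$ outside $2S$. Hence $e_*\lesssim d^{-4}$ belongs to $L^p(\R^3)$. We shall show that $\|e_*\|_{L^p}\lesssim1$.

\emph{Step 1. Local structure.} Let $x\in2S$ and $d(x)\le r\le2$. Passing to an ancestor of a cube which realizes $d(x)$, we find $Q\in\cT$ with $r/2\le\ell(Q)\le r$ and $\dist(x,Q)\le r$. For any such $Q$ we have $K(x,20r)\subset Q^*$, and the harmonic field $V=V_Q-V_S$ satisfies
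\begin{equation}\label{vV}
\av{v-V}_{Q^*}\lesssim r,\qquad\av v_{Q^*}\lesssim1 .
\end{equation}
For $c\in\C^3$ put $c'=(P_{Q^*})^{-1}c$. By \eqref{good} and Poincar\'e's inequality,
\begin{equation}\label{cP}
\av{c-Pc'}_{Q^*}\lesssim r|c|,\qquad\av{\nabla(Pc')}_{p,Q^*}\lesssim|c| .
\end{equation}
Let $c$ realize $e(x,4r)$, so that $|c|\lesssim1$. Applying \eqref{harm} to $V-Pc'$ gives
\begin{equation}\label{loc}
\av{\nabla V}_{p,K(x,2r)}\lesssim e(x,4r)+1\le e_*(x)+1 .
\end{equation}

\emph{Step 2. Mollification.} Let $\varphi_\rho$ be a standard mollifier supported in $K(0,\rho)$. For $0<\theta<1/8$ put
\[
v_\rho=v*\varphi_\rho,\qquad\tilde v(x)=v_{\theta d(x)}(x),\qquad K_x=K(x,d(x)/2),\qquad b(x)=(1+|x|)^{-4}.
\]
Below, $C$ is independent of $\theta$ and $\delta$, and $C_\theta$ is independent of $\delta$. We claim that for every $x\in\R^3$, with $\rho=\theta d(x)$,
\begin{align}
\av{e(\cdot,\theta d(\cdot))}_{p,K_x}+\rho^{-1}\av{v-\tilde v}_{K_x}&\le Ce_*(x)+C_\theta b(x),\label{m1}\\
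|\curl v_\rho(x)|+|\dv(A_Sv_\rho)(x)|&\le C_\theta\bigl(\delta e_*(x)+b(x)\bigr).\label{m2}
\end{align}
Note that $d(x)/2\le d\le3d(x)/2$ on $K_x$. For $x\notin2S$, both inequalities follow from $\|v\|_{L^1}\lesssim1$. Let $x\in2S$, and take $Q$ and $V$ from Step~1 with $r=d(x)$.

The left side of \eqref{m1} is subadditive in $v$. With $v-V$ in place of $v$ it is at most $C_\theta$, by \eqref{vV}. With $V$ in place of $v$, both $e(y,\theta d(y))$ and $\rho^{-1}|V-\tilde V|(y)$ are at most $C\MM(1_{K(x,r)}\nabla V)(y)$ for a.e.\ $y\in K_x$. So \eqref{m1} follows from \eqref{loc} and the maximal theorem.

For \eqref{m2}, let $\psi=\varphi_\rho(x-\cdot)$. Since $v$ satisfies the equations \eqref{dc} in $Q^*$,
\[
\curl v_\rho(x)=\int g\psi,\qquad\dv(A_Sv_\rho)(x)=\int f\psi+\int(A-A_S)v\cdot\nabla\psi .
\]
The integrals containing $f$ and $g$ are at most $C_\theta$, because $F_Q\le M$. In the last integral write $v=(v-V)+(V-c)+c$, where $c=V_{K(x,r)}$, so that $|c|\lesssim1$. The first part contributes at most $C_\theta$, by \eqref{vV}. The second contributes at most $C_\theta\delta\av{\nabla V}_{K(x,r)}$, by \eqref{weak} and Poincar\'e's inequality; this is controlled by \eqref{loc}. Finally $\int A_Sc\cdot\nabla\psi=0=\int APc'\cdot\nabla\psi$. So the third part equals $\int A(c-Pc')\cdot\nabla\psi$, which is at most $C_\theta$ by \eqref{cP}. This proves \eqref{m2}.

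\emph{Step 3. Absorption.} If $y\in K(z,d(z)/3)$, then $z\in K_y$ and $d(y)\approx d(z)$. By Fubini's theorem, for $w\ge0$ and $r\ge d(x)$,
\[
\int_{\R^3}w\lesssim\int_{\R^3}\av w_{K_y}\,dy,\qquad\int_{K(x,r)}w\lesssim\int_{K(x,2r)}\av w_{K_y}\,dy .
\]
Also $d\le3r$ on $K(x,2r)$. Thus \eqref{m1} gives
\[
\|e(\cdot,\theta d)\|_{L^p}\le C\|e_*\|_{L^p}+C_\theta,\qquad\av{v-\tilde v}_{K(x,r)}\le r\MM(C\theta e_*+C_\theta b)(x).
\]
The second bound and Poincar\'e's inequality for $\tilde v$ yield
\begin{equation}\label{estar}
e_*\le\MM\bigl(C|\nabla\tilde v|+C\theta e_*+C_\theta b\bigr).
\end{equation}

The field $\tilde v$ is Lipschitz and has compact support. With $\rho=\theta d(x)$,
\[
\nabla\tilde v(x)=\nabla v_\rho(x)+\theta\,\partial_\rho v_\rho(x)\otimes\nabla d(x).
\]
Here $|\partial_\rho v_\rho(x)|\lesssim e(x,\rho)$, because $\partial_\rho\varphi_\rho$ has mean zero. The constant matrix $A_S$ satisfies \eqref{ell}, so $|k\cdot A_Sk|\ge\Lambda|k|^2$ for $k\in\R^3$. Mikhlin's multiplier theorem and \eqref{m2} therefore give
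\[
\|\nabla\tilde v\|_{L^p}\le C\bigl(\|\curl\tilde v\|_{L^p}+\|\dv(A_S\tilde v)\|_{L^p}\bigr)\le(C\theta+C_\theta\delta)\|e_*\|_{L^p}+C_\theta .
\]
By \eqref{estar}, $\|e_*\|_{L^p}\le(C\theta+C_\theta\delta)\|e_*\|_{L^p}+C_\theta$. Choosing first $\theta$ and then $\delta$ small, we obtain $\|e_*\|_{L^p}\lesssim1$.

\emph{Step 4. Conclusion.} Let $Q\notin\cT$ with $\hat Q\in\cT$, and let $x\in Q$. Step~1 applies with the cube $\hat Q$ and $r=\ell(\hat Q)\ge d(x)$, and $3\hat Q\subset K(x,2r)$. By \eqref{loc} and \eqref{step},
\[
\av{\nabla(V_Q-V_S)}_{p,3\hat Q}\lesssim e_*(x)+1 .
\]
These cubes $Q$ are disjoint and lie in $S$, so it remains to integrate the $p$-th power.
\end{proof}

We now fix $\delta$ so that Lemmas~\ref{lem:P} and~\ref{lem:key} apply.

\begin{proof}[Proof of Proposition~\ref{prop:suf}]
\emph{Step 1. Reduction.} Let $\DD_n$ consist of the cubes of $\DD$ of side $\rho=2^{-n}$, and put $Y_n=\sum_{Q\in\DD_n}1_Q|\nabla V_Q|$. If $x\in Q\in\DD_n$ and $\dist(x,\partial\Omega)>5\rho$, then Lemma~\ref{lem:app} and \eqref{step} give
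\[
|\nabla(U*\varphi_\rho)(x)|\lesssim\av{\nabla V_Q}_{3Q}+F_Q\lesssim\MM Y_n(x)+F^\sharp(x).
\]
By weak compactness and Poincar\'e's inequality, it suffices to bound $Y_n$ in $L^p$, or in $L^t$, uniformly in $n$. From now on we only consider cubes of side at least $2^{-n}$.

\emph{Step 2. Stopping cubes.} Let $\cS_1=\cS_0\cup\DD_n\cup\cR$, where $\cR$ is a Carleson family which is needed, and will be defined, only in Step~4. We build a family $\cS$ recursively, starting with the cubes of side $\ell_0$. For $S\in\cS\setminus\DD_n$ we add the following family $\ch(S)$, which covers $\Omega\cap S$.
\begin{itemize}
\item If $S$ is not flat, $\ch(S)$ consists of the children of $S$ in $\DD$.
\item If $S$ is flat, $\ch(S)$ consists of the maximal cubes $Q\subsetneq S$ which belong to $\cS_1$ or violate \eqref{good}.
\end{itemize}
Then $\cS_1\subset\cS$, and the cubes of $\ch(S)\setminus\cS_1$ have total measure at most $|S|/2$. So for every dyadic $R$,
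\[
\sum_{Q\in\cS,\,Q\subset R}|Q|\le|R|+\sum_{Q\in\cS_1,\,Q\subset R}|Q|+\frac12\sum_{Q\in\cS,\,Q\subset R}|Q| .
\]
Thus $\cS$ is Carleson, uniformly in $n$. For every $S\in\cS\setminus\DD_n$,
\begin{equation}\label{tree}
\sum_{Q\in\ch(S)}|Q|\,\av{\nabla(V_Q-V_S)}^p_{p,3\hat Q}\lesssim|S|F_S^p .
\end{equation}
This is \eqref{step} if $S$ is not flat. If $S$ is flat it is Lemma~\ref{lem:key}, whose hypotheses hold by Lemma~\ref{lem:cor}.

\emph{Step 3. Data in $L^{p,1}$ or $L^t$.} Put $a_S=\sum_{Q\in\ch(S)}1_Q|\nabla(V_Q-V_S)|$, so that $\av{a_S}_{p,S}\lesssim F_S$. Telescoping gives
\[
Y_n\le\sum_{\ell(Q)=\ell_0}1_Q|\nabla V_Q|+\sum_{S\in\cS\setminus\DD_n}a_S .
\]
By \eqref{harm}, the first sum has $L^p$ norm at most $C(\|U\|_{L^2}+\|F\|_{L^{6/5}})$.

The cubes $S$ with $2^k<F_S\le2^{k+1}$ lie in a set $O_k=\{F^\sharp>c2^k\}$. Split them into generations with respect to inclusion. Each generation is disjoint. By the Carleson property and \eqref{tail}, the $i$-th generation has measure at most $C\tau^i|O_k|$, for some $\tau<1$. Therefore
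\[
\Bigl\|\sum_Sa_S\Bigr\|_{L^p}\lesssim\sum_k\sum_{i\ge0}2^k(\tau^i|O_k|)^{1/p}\lesssim\|F^\sharp\|_{L^{p,1}}\lesssim\|F\|_{L^{p,1}}.
\]
If $2\le t<p$ and $0\le w\in L^{t'}$, then $p'<t'$, and \eqref{carl} gives
\[
\sum_S\int a_Sw\lesssim\sum_S|S|F_S\av w_{p',S}\lesssim\int F^\sharp(\MM w^{p'})^{1/p'}\lesssim\|F\|_{L^t}\|w\|_{L^{t'}} .
\]

\emph{Step 4. Data in $L^p$ for $p>3$: frames.} Put $\beta=1-3/p$ and fix $t\in(3,p)$. Harmonic fields are now continuous. For a harmonic field $V$ in $3Q$ let
\[
\|V\|_Q=\ell(Q)^{-\beta}\sup_{\Omega\cap3Q}|V|,\qquad\text{so that}\qquad\|\nabla V\|_{L^p(2Q)}\lesssim\|V\|_Q
\]
by \eqref{harm}. A \emph{frame} on $Q$ is a $3\times j$ matrix $Z$, with $0\le j\le3$, together with orthonormal vectors $z_1,\dots,z_j$. The $i$-th column of $Z$ must be a harmonic field in $3Q$ which differs from $z_i$ by at most $1/10$ on $\Omega\cap3Q$. Then $|Zc|\approx|c|$ on this set, and $\|\nabla Z\|_{L^p(2Q)}\lesssim\ell(Q)^{-\beta}$.

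Define frames $Z_Q$ from the largest cubes downwards: restrict the frame of $\hat Q$ (the empty frame if $\ell(Q)=\ell_0$), and add columns for as long as possible. Let $\cR$ consist of the cubes of side $\ell_0$ and of those at which a column is added. Each point lies in at most four of them, so $\cR$ is Carleson.

Let $V$ be a harmonic field in $3Q$ and let $x_0\in\Omega\cap3Q$. Choose $c$, with $|c|\lesssim|V(x_0)|$, such that $V'=V-Z_Qc$ is orthogonal at $x_0$ to all the $z_i$. The oscillation of $V'$ on $\Omega\cap3Q$ is at least $|V'(x_0)|/10$, since otherwise $V'/|V'(x_0)|$ could be added to the frame. Morrey's inequality now gives
\begin{equation}\label{frame}
\min_c\|V-Z_Qc\|_Q\lesssim|Q|^{1/p}\Bigl(\av{\nabla V}_{t,\lambda Q}+\av{\nabla Z_Q}_{t,\lambda Q}\sup_{\Omega\cap3Q}|V|\Bigr),
\end{equation}
provided $V$ and $Z_Q$ are harmonic in $\lambda Q$. Here $\lambda\ge3$ depends only on $\Omega$, and we may take $\lambda=3$ if $3Q\subset\Omega$.

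\emph{Step 5. Decay modulo a frame.} Fix $R\in\cR\setminus\DD_n$ and put $Z=Z_R$. Let $\cS_R$ consist of $R$ and of the cubes $Q\in\cS$ with $Q\subsetneq R$ and $Z_{\hat Q}=Z$. Its minimal cubes, which we call \emph{leaves}, cover $\Omega\cap R$. Each leaf belongs to $\DD_n$, or belongs to $\cR$ and has a larger frame. Write $[V]_Q=\min_c\|V-Zc\|_Q$.

First, for $S\in\cS_R$ and a bounded harmonic field $V$ in $3S$, we have
\begin{equation}\label{dec}
\sum_{Q\in\cS_R,\ Q\subset S}[V]_Q^p\lesssim[V]_S^p .
\end{equation}
Indeed, we may assume $\|V\|_S=[V]_S$. The cubes with $\lambda\hat Q\not\subset2S$ are bounded in number, and for them $[V]_Q\lesssim\|V\|_S$. For the others apply \eqref{frame} on $\hat Q$. By \eqref{carl} and the maximal theorem in $L^{p/t}$, their contribution is at most a constant times
\[
\|\nabla V\|^p_{L^p(2S)}+\ell(S)^{\beta p}\|V\|_S^p\|\nabla Z\|^p_{L^p(2S)}\lesssim\|V\|_S^p .
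\]
By \eqref{tail}, the $i$-th generation below $S$ contributes at most $C\tau^i[V]_S^p$ to \eqref{dec}, for some $\tau<1$.

Second, if $S\in\cS_R$ is not a leaf, then
\begin{equation}\label{inc}
\sum_{Q\in\ch(S)}[V_Q-V_S]_Q^p\lesssim|S|F_S^p .
\end{equation}
To see this, sum \eqref{step} from $Q$ up to $S$, using \eqref{good} if $S$ is flat. This gives $|V_Q-V_S|\lesssim\ell(S)F_S$ on $\Omega\cap3\hat Q$, which settles the terms with $\hat Q=S$. For the other terms $S$ is flat and $3\hat Q\subset2S\subset\Omega$. We apply \eqref{frame} on $\hat Q$ with $\lambda=3$, and then use \eqref{tree}, the maximal theorem and $\|\nabla Z\|_{L^p(2S)}\lesssim\ell(S)^{-\beta}$.

\emph{Step 6. Induction on the frames.} We claim that for $R\in\cR\cup\DD_n$ and every bounded harmonic field $W$ in $3R$,
\begin{equation}\label{claim}
\sum_{Q\in\DD_n,\ Q\subset R}\|\nabla(V_Q-W)\|_{L^p(Q)}^p\lesssim X^p,\qquad X:=\|V_R-W\|_R+\|F^\sharp\|_{L^p(R)} .
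\end{equation}
This is clear for $R\in\DD_n$. For the other $R$ we use downward induction on the number of columns of $Z=Z_R$.

Let $x_i^p$ and $y_i^p$ be the sums of $[V_Q-W]_Q^p$ and of $|Q|F_Q^p$ over the $i$-th generation of $\cS_R$. Write $V_Q-W$ as $V_R-W$ plus the increments along $\cS_R$. Minkowski's inequality and Step~5 give
\[
x_i\lesssim\tau^{i/p}\|V_R-W\|_R+\sum_{l<i}\tau^{(i-l)/p}y_l .
\]
By Young's inequality and \eqref{carl}, $\sum_{Q\in\cS_R}[V_Q-W]_Q^p\lesssim X^p$.

For each leaf $Q$ choose $c_Q$ realizing $[V_Q-W]_Q$. For $Q'\subset R$ we have $\ell(Q')F_{Q'}\lesssim\ell(Q')^\beta\|F^\sharp\|_{L^p(R)}$. Summing \eqref{step} from $Q$ up to $R$ therefore gives
\[
|c_Q|\lesssim\sup_{\Omega\cap3Q}|V_Q-W|\lesssim\ell(R)^\beta X .
\]
Hence the sum of $\|\nabla Zc_Q\|^p_{L^p(Q)}$ over the leaves is at most $CX^p$. On each leaf, \eqref{claim} is already known, and we apply it with $W+Zc_Q$ in place of $W$. Summing over the leaves proves \eqref{claim} for $R$.

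Finally, take $W=0$ and $\ell(R)=\ell_0$. This gives $\|Y_n\|_{L^p}\lesssim\|U\|_{L^2}+\|F\|_{L^p}$.
\end{proof}

\section{Bi-anisotropic materials}\label{sec:bi}

For the system
\begin{equation}\label{bi}
\left\{\begin{array}{ll}
\curl H=\ii\omega(\eps E+\xi H)+J_e&\text{in }\Omega,\\
\curl E=-\ii\omega(\zeta E+\mu H)+J_m&\text{in }\Omega,\\
E\times\nu=0&\text{on }\partial\Omega,
\end{array}\right.
\end{equation}
interior Sobolev regularity was proved in \cite{AC} for $W^{1,3+\delta}$ coefficients, and global H\"older regularity in \cite{Al} for H\"older coefficients. As in those papers, we assume that the $6\times6$ matrix
\[
A=\begin{pmatrix}\eps&\xi\\ \zeta&\mu\end{pmatrix}
\]
satisfies \eqref{ell} on $\C^6$. A harmonic field is now a pair $V=(\nabla h_1,\nabla h_2)$ with $\dv(AV)_1=\dv(AV)_2=0$, and with $h_1=0$ and $(AV)_2\cdot\nu=0$ on the boundary. Let $(C_p)$ denote \eqref{cond} for $h=(h_1,h_2)$.

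\begin{thm}\label{thm:bi}
Let $2\le p<\infty$. Condition $(C_p)$ holds if and only if every $U=(U_1,U_2)\in L^2(\Omega;\C^6)$ with
\[
\curl U_i,\ \dv(AU)_i\in\LL^p\quad(i=1,2),\qquad U_1\times\nu=0,\qquad(AU)_2\cdot\nu=0
\]
belongs to $W^{1,p}(\Omega)$. If $(C_p)$ holds with $p>2$ and the sources are as in Theorem~\ref{thm:EH}, then every weak solution of \eqref{bi} belongs to $W^{1,p}(\Omega)$.
\end{thm}

\begin{proof}
The proofs of Propositions~\ref{prop:nec} and~\ref{prop:suf} apply with three changes. The reflection \eqref{refl} becomes $U(Jx)=\Sigma U(x)$ and $A(Jx)=\Sigma A(x)\Sigma$, with $\Sigma=\operatorname{diag}(-J,J)$. The matrix $P$ has six columns, and frames have at most six. In Step~3 of Lemma~\ref{lem:key}, the symbol $k\cdot A_Sk$ becomes a $2\times2$ matrix, whose inverse is bounded by $\Lambda^{-1}|k|^{-2}$ by \eqref{ell}. The last assertion follows by the iteration used for Theorem~\ref{thm:EH}.
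\end{proof}

\section{Proof of Theorems~\ref{thm:crit} and~\ref{thm:opt} using H\"older estimates}\label{sec:holder}

Let $A$ be $\eps$ or $\mu$, with the corresponding type. For a point $x\in\overline\Omega$ and a harmonic field $V$ we write $B_k=B(x,2^{-k})$ and $a_k=\av V_{2,B_k}$. We first show that a H\"older estimate is always necessary.

\begin{lem}\label{lem:nec}
If $2\le p<3$ and $(C_p)$ holds, then $\alpha(A)>2-3/p$.
\end{lem}

\begin{proof}
Put $x_k=2^{-k(3-p)}a_k^p$. By H\"older's inequality, Hardy's inequality for a cut-off of $V$, and \eqref{harm},
\[
\sum_{l\ge k+2}x_l\lesssim\int_{B_{k+2}}\frac{|V(y)|^p}{|y-x|^p}\,dy\lesssim x_k .
\]
Since also $x_{k+1}\lesssim x_k$, \eqref{tail} gives $x_{k+i}\lesssim\tau^ix_k$ with $\tau<1$.
\end{proof}

From now on $\partial\Omega$ is of class $C^{1,1}$. Flattening it preserves ellipticity, $\alpha(A)$, $(C_q)$, \eqref{avmo} and the bound on $\nabla A$ in Theorem~\ref{thm:crit}(a). So we may work locally in a half space.

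We use the usual comparison with constant coefficients \cite{GM}. Let $V$ be a harmonic field in $2B$ and let $A_0$ be a constant matrix satisfying \eqref{ell}. Solve the problem for $A_0$ in $B$ with the same boundary values. The energy estimate and Meyers' inequality give an $A_0$-harmonic field $W$ of the same type such that
\begin{equation}\label{cmp}
\av{V-W}_{2,B}\lesssim\av{A-A_0}_B^\sigma\,\av V_{2,2B},
\end{equation}
for some fixed $\sigma>0$. Every $A_0$-harmonic field $W$ in $B$ satisfies $\sup_{B/2}|W|\lesssim\av W_{2,B}$.

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
\emph{Step 1. Higher integrability.} Under the assumptions of (a), choose
\[
2-s/p<\beta<\alpha(A),\qquad p<q<s/(2-\beta),\qquad t=s/(1-\beta).
\]
Then $1/s+1/t<1/q$. Let $B$ have radius $r$ and let $V$ be a harmonic field in $4B$. As in Hedberg's argument \cite{He}, we split the scales at a radius given by a maximal function. For a.e.\ $x\in\Omega\cap B$, put
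\[
m(x)=r^{-1}+\MM(1_{4B}\nabla A)(x),
\]
and let $j$ be the least integer with $2^{-j}\le1/m(x)$. Then $\av{A-A(x)}_{B_k}\lesssim2^{j-k}$ for $k\ge j$.

For $k>j$ let $W_k$ be the field of \eqref{cmp} in $B_k$, with $A_0=A(x)$. Then
\[
\av{V-W_k}_{2,B_k}+\sup_{B_{k+2}}|W_{k+1}-W_k|\lesssim2^{\sigma(j-k)}a_{k-1}.
\]
Telescoping gives $a_{k+1}\lesssim a_j+\sum_{l=j}^{k-1}2^{\sigma(j-l)}a_l$. By the discrete Gronwall lemma, $a_k\lesssim a_j$ for all $k\ge j$. Therefore, by the definition of $\alpha(A)$,
\[
|V(x)|\lesssim a_j\lesssim(r\,m(x))^{1-\beta}\av V_{2,4B}.
\]
The maximal theorem and the hypothesis give $\av{rm}_{s,B}\lesssim1$. Hence
\begin{equation}\label{rh}
\av V_{t,B}\lesssim\av V_{2,4B}.
\end{equation}

\emph{Step 2. Proof of (a).} Since $2<q<t$, Shen's theorem (\cite{Sh}, \cite[Theorem~4.2.3]{Sh2}) turns \eqref{rh} into the following estimate. If $w\in H^1$ solves $\dv(A\nabla w)=\dv\Phi$ in $\Omega\cap2B$, with $w=0$ or $(A\nabla w-\Phi)\cdot\nu=0$ on $\partial\Omega\cap2B$ according to the type, then
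\[
\av{\nabla w}_{q,B}\lesssim\av{\nabla w}_{2,2B}+\av\Phi_{q,2B}.
\]
Let $h$ be $A$-harmonic in $20B$. We apply this estimate to a difference quotient $w$ of $h$, taken in a tangential direction if $B$ is near the boundary. Then $-\Phi$ is a difference quotient of $A$ times a translate of $\nabla h$. By H\"older's inequality and \eqref{rh}, $\av\Phi_{q,3B}\lesssim r^{-1}\av{\nabla h}_{2,20B}$. By Caccioppoli's inequality, $\av{\nabla w}_{2,2B}$ has the same bound. This estimates in $L^q$ all second derivatives except, near the boundary, $\partial_3^2h$.

For the latter, the equation gives $\partial_3(A\nabla h)_3=-\sum_{i<3}\partial_i(A\nabla h)_i$. So the whole gradient of $(A\nabla h)_3$ is estimated in $L^q$. It remains to differentiate
\[
\partial_3h=A_{33}^{-1}\Bigl((A\nabla h)_3-\sum_{i<3}A_{3i}\partial_ih\Bigr),
\]
using once more the bound for $|\nabla A||\nabla h|$ in $L^q$. A covering argument yields $(C_q)$.

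\emph{Step 3. Proof of (b).} If $\nabla A\in L^{3,\infty}$, the bound on $\nabla A$ in (a) holds for every $s<3$. So $\alpha(A)>2-3/p$ implies $(C_q)$ for some $q>p$, and hence regularity with $L^p$ data. Conversely, regularity with $L^p$ data implies $(C_p)$ by Theorem~\ref{thm:E} or~\ref{thm:H}, and Lemma~\ref{lem:nec} applies.

\emph{Step 4. Proof of (c).} Assume \eqref{avmo}. By \eqref{cmp}, for all $m\ge2$,
\[
a_{k+m}\le C_0\bigl(1+8^m\mo(x,2^{-k})^\sigma\bigr)a_k,
\]
where $C_0\ge1$ is independent of $m$. Trivially also $a_{k+m}\le8^ma_k$. Fix $m$ and put $\eta=8^{-m/\sigma}$. Choose $L$ so that, at all small scales, the mean of $\mo(x,2^{-k})$ over $Lm$ consecutive values of $k$ is at most $\eta/m^2$. Split such a range into $L$ blocks of length $m$. At most $L/m$ blocks start with $\mo>\eta$. Hence $a_{k+Lm}\le(16C_0)^La_k$. Iterating gives $\alpha(A)\ge1-m^{-1}\log_2(16C_0)$, and $m$ is arbitrary.

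For Hermitian $A$ we follow Piccinini and Spagnolo \cite{PS}. We may assume $I\le A\le\Theta I$. By \eqref{refl}, after a flattening whose differential at the given boundary point is an isometry, it suffices to consider interior balls; this increases $\Theta$ arbitrarily little. Let $\mathcal E(\rho)=\int_{B(x,\rho)}\nabla\bar h\cdot A\nabla h$. On a sphere with normal $n$ and tangential gradient $\nabla_Th$, completing the square gives
\[
\nabla\bar h\cdot A\nabla h\ge\Theta^{-1}|n\cdot A\nabla h|^2+|\nabla_Th|^2 .
\]
Let $c$ be the mean of $h$ on the sphere. The first nonzero eigenvalue of the unit sphere is $2$, so
\[
\mathcal E(\rho)=\int_{\partial B(x,\rho)}(\bar h-\bar c)\,n\cdot A\nabla h\le\frac\rho2\sqrt{\Theta/2}\;\mathcal E'(\rho).
\]
Integrating, we find $\alpha(A)\ge\sqrt{2/\Theta}-1/2$, which exceeds $1/2$ if $\Theta<2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
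Assume (i) and $|\nabla\eps|^*\le C\Gamma$. Then $(\gamma_k)$ is bounded, so $\nabla\eps\in L^{3,\infty}$. By Poincar\'e's inequality,
\[
\mo(x,2^{-k})\lesssim4^k\int_0^{8^{-k}}\Gamma\lesssim\sum_{i\ge0}4^{-i}\gamma_{k+i}.
\]
So \eqref{avmo} holds and $\alpha(\eps)=1$ for both types. Theorem~\ref{thm:crit} gives (ii) and the last assertion.

Suppose that (i) fails. Then for some $\eta>0$ the set $\mathcal K=\{k:\gamma_k\ge\eta\}$ has positive upper Banach density
\[
D=\lim_{N\to\infty}\ \sup_j\ N^{-1}\#\bigl(\mathcal K\cap[j,j+N)\bigr).
\]
This is clear if $(\gamma_k)$ is bounded. Otherwise $\mathcal K$ contains arbitrarily long intervals, because $\gamma_{k+i}\ge2^{-i}\gamma_k$.

We thicken $\mathcal K$ as in \cite{Hi}. Choose $m$ so that every interval of length $m$ contains at most $1.01Dm$ points of $\mathcal K$. For each $L$, some interval of length $Lm$ contains at least $DLm$ points. So at least $L/1.01$ of its $L$ blocks of length $m$ meet $\mathcal K$. The block following each of these lies in $\mathcal K'=\mathcal K+\{1,\dots,2m\}$. Thus $\mathcal K'$ has upper Banach density greater than $7/8$. Also $\gamma_k\ge2^{-2m-1}\eta$ whenever $\dist(k,\mathcal K')\le1$.

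Assume $0\in\Omega$ and let $I_k=(2^{-k-2},2^{-k-1}]$. Choose a smooth function $a\colon(0,\infty)\to[1,16]$ with $|ra'(r)|\le C$, equal to $16$ on $I_k$ for all large $k\in\mathcal K'$, and equal to $1$ outside these intervals and their neighbours. Define a variant of Meyers' coefficient by
\[
\eps(x)=I+(a(|x|)-1)\,\frac{x\otimes x}{|x|^2}.
\]
If $\nabla\eps(x)\ne0$ and $|x|\in I_k$, then
\[
|\nabla\eps(x)|\lesssim2^k\lesssim\Gamma(8^{-k})\le\Gamma\bigl(|B(0,|x|)|\bigr).
\]
Hence $|\nabla\eps|^*\le C\Gamma$.

The function $h=u(|x|)x_1/|x|$ is $\eps$-harmonic away from $0$ if $(r^2au')'=2u$. In terms of $z=rau'/u$ this reads
\[
rz'=2-z-z^2/a .
\]
The interval $[1,2]$ is invariant as $r$ increases. By compactness there is a solution on $(0,1]$ with values in $[1,2]$. The corresponding $u>0$ satisfies $0<ru'/u\le2$ everywhere, and $ru'/u\le1/8$ where $a=16$. So $h\in H^1$ is $\eps$-harmonic across the origin, and $\av{\nabla h}_{2,B(0,r)}\approx u(r)/r$.

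At arbitrarily small scales there are arbitrarily long strings of $N$ consecutive intervals $I_k$, at least $7N/8$ of which have $k\in\mathcal K'$. Across such a string, $u$ changes by a factor of at most $2^{3N/8}$. Therefore $\alpha(\eps)\le3/8$. By Lemma~\ref{lem:nec}, $(D_2)$ fails, and by Theorem~\ref{thm:E} so does (ii).
\end{proof}

\begin{rem}\label{rem:G}
Under the hypotheses of Theorem~\ref{thm:crit}(a), multiplication by $\eps$ is bounded on $W^{1,p}(\Omega)$, by the Fefferman--Phong inequality \cite{CF}. Replacing $E$ by $E-G$, the sufficiency statements for $E$ in Theorems~\ref{thm:crit} and~\ref{thm:opt} therefore extend to the boundary condition $E\times\nu=G\times\nu$ with $G\in W^{1,p}(\Omega)$, as in \cite{AC}.
\end{rem}

\begin{rem}\label{rem:end}
Condition $(D_2)$ does not imply $H^1$ regularity with $L^2$ data, even for isotropic H\"older coefficients. Let $\Omega=B(0,2)$, $x'=(x_1,x_2)$ and $r_j=e^{-j^3}$. Take a nonzero $\psi\in C_c^\infty(\{1/2<|x'|<1\})$ and $\psi_0\in C_c^\infty(-1,1)$, both with values in $[0,1]$, and with $\psi_0=1$ near $0$. Put
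\[
\eps=\Bigl(2+\psi_0(x_3)\sum_{j\ge1}u_j(x')\Bigr)I,\qquad u_j(x')=r_j\,\psi(x'/r_j)\sin\frac{x_1}{jr_j^2}.
\]
The $u_j$ have disjoint supports and are bounded in $C^{0,1/2}$. Moreover $|\partial_2u_j|\lesssim1$ and $\int_{\R^2}|\partial_1u_j|^2\approx j^{-2}$ for large $j$. Thus $\eps\in C^{0,1/2}$ and $\int_{B(x,r)}|\nabla\eps|^2\lesssim r$. The Schauder estimate $\sup_B|\nabla h|\lesssim\av{\nabla h}_{2,2B}$ and difference quotients give $(D_2)$.

By Schauder theory there is an $\eps$-harmonic $h\in C^1$ near $0$ with $\partial_1h\ge1/2$. Since $\eps\Delta h=-\nabla\eps\cdot\nabla h$, the integral of $|\nabla^2h|^2$ over $\{|x'|<r_j,\ |x_3|<c\}$ is at least $c'j^{-2}$ for large $j$, where $c,c'>0$ are small and fixed. Let $\chi$ be a fixed cut-off function near $0$ which equals $1$ on these cylinders, and put
\[
\chi_j=\chi\min\bigl(1,\log|x'|/\log r_j\bigr).
\]
Then $\|\chi_j\|_{H^1}\lesssim j^{-3/2}$. So $U_j=\chi_j\nabla h$ solves \eqref{dc} with $\|U_j\|_{L^2}+\|F\|_{L^2}\lesssim j^{-3/2}$, whereas $\|\nabla U_j\|_{L^2}\gtrsim j^{-1}$. By the closed graph theorem, some solution with $L^2$ data is not in $H^1$.
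\end{rem}

\end{document}
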